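# Optimal and exponent-independent thresholds for fractional isoperimetry on $M\times\mathbb R^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold. Seo proved that the cylinder $M\times B_R$ uniquely minimizes the fractional $s$-perimeter in $M\times\mathbb R^k$ once $R\sqrt{\lambda_1(M)}$ exceeds a threshold depending on $k$ and $s$. We determine the optimal threshold, in closed form for $k\ge2$. It diverges as $s\to1$. We then remove the dependence on $s$ by using the Gaussian isoperimetric constant $g(M)$. If $R^2g(M)^2\ge k+4$, the cylinder uniquely minimizes the heat loss at every time, and hence all fractional perimeters at once. The number $k+4$ cannot be lowered below $k-1$. In particular, among $L$-periodic sets in $\mathbb R^n$, straight cylinders of radius at least $L\sqrt{(n+3)/(8\pi)}$ are the unique minimizers for every $s$. We also prove quantitative stability.

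## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge1$. Let $\mu$ be its volume measure, normalized to have mass one, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta_M$. For $k\ge1$, $0<s<1$ and $E\subset N=M\times\mathbb R^k$ of finite measure, put
$$H_t(E)=|E|-\langle\chi_E,e^{t\Delta_N}\chi_E\rangle,\qquad 
\mathcal P_s(E)=\int_0^\infty H_t(E)\,d\pi_s(t),\qquad 
d\pi_s=\frac{s/2}{\Gamma(1-s/2)}\frac{dt}{t^{1+s/2}}.$$
Up to a constant factor, $\mathcal P_s$ is the fractional perimeter of [S1]. For a flat torus it is the periodic fractional perimeter [S1, §4.3].

We call $M\times B_R$ *the unique minimizer* of a functional if it minimizes the functional among all measurable sets of the same volume, and every minimizer agrees up to a null set with some $M\times B_R(z_0)$.

Throughout, $\sigma=s/2$, $\nu=k/2$, and
$$q=\frac{\Gamma(\frac12-\sigma)}{\sqrt\pi\,\Gamma(1-\sigma)},\qquad 
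\beta=q\,\frac{\nu\,\Gamma(\nu+\sigma)}{\Gamma(\nu+1-\sigma)} .$$

### Previous results

For the classical perimeter, large cylinders are isoperimetric [G, RV]. For the periodic fractional perimeter, the corresponding statement was raised as a question in [DDDV] and conjectured in [CCM]. The best results known to me are due to Seo.

* By [S1], $M\times B_R$ is the unique minimizer of $\mathcal P_s$ if $R\sqrt{\lambda_1}\ge T_{k,s}(1)$. Stability estimates hold above a larger threshold $T_{k,s}(2)$. Condition $(\mathrm I_1)$ of that paper gives
$$T_{k,s}(1)\ge\big((1+s/k)\beta\big)^{1/s}.$$
This threshold diverges as $s\to1$ and grows at least linearly in $k$. Its optimal value was left open.
* By [S2], for $L$-periodic sets in the plane, $R\ge14L$ suffices for every $s$. I know of no other threshold independent of $s$.

### New results

Let $J_\nu$ be the Bessel function, and consider the probability measure $d\mathfrak m(\xi)=kJ_\nu(\xi)^2\,d\xi/\xi$ on $(0,\infty)$. By (2.3) below, $\int\xi^s\,d\mathfrak m=\beta$. Hence
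$$\Lambda(x)=\frac1\beta\int(x^2+\xi^2)^{\sigma}\,d\mathfrak m(\xi)$$
is an increasing bijection from $[0,\infty)$ to $[1,\infty)$. Define
$$T^*=T^*_{k,s}=\sup_{r>1}\ \frac1r\,\Lambda^{-1}\!\left(\frac{r^{k+s}-1}{r^k-1}\right).\tag{1.1}$$

**Theorem 1 (the optimal spectral threshold).** *Let $k\ge1$ and $0<s<1$.*

*(a) If $R\sqrt{\lambda_1}\ge T^*$, then $M\times B_R$ is the unique minimizer of $\mathcal P_s$.*

*(b) Let $0<T<T^*$, $R>0$ and $m\ge2$. There is a closed connected $m$-manifold $M$ with $R\sqrt{\lambda_1}=T$ for which $M\times B_R$ is not a minimizer.*

*(c) We always have $\beta^{1/s}\le T^*<((1+s/k)\beta)^{1/s}$. For $k\ge2$,*
$$T^*=\beta^{1/s}=\left(\frac{k\,\Gamma(\frac{1-s}2)\,\Gamma(\frac{k+s}2)}{2\sqrt\pi\,\Gamma(1-\frac s2)\,\Gamma(1+\frac{k-s}2)}\right)^{1/s}.$$

Thus $T^*<T_{k,s}(1)$ for all $k$ and $s$. Since $\beta^{1/s}\sim k/(\pi(1-s))$ as $s\to1$, no condition on $R\sqrt{\lambda_1}$ alone can work for all $s$. We therefore use a different invariant.

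Let $\Phi$ be the standard normal distribution function, and let $\mathcal I=\Phi'\circ\Phi^{-1}$. The *Gaussian isoperimetric constant* of $M$ is
$$g(M)=\inf_\Omega\frac{\operatorname{area}(\partial\Omega)}{\operatorname{vol}(M)\,\mathcal I(\mu(\Omega))},$$
where $\Omega$ ranges over smooth open sets with $0<\mu(\Omega)<1$. It is positive for every closed connected $M$. Indeed, $\operatorname{area}(\partial\Omega)\ge c_Mp^{1-1/m}$ when $p=\mu(\Omega)\le\frac12$, whereas $\mathcal I(p)\le p\sqrt{2\log(1/p)}$.

**Theorem 2 (all times and all exponents).** *If $R\,g(M)\ge\sqrt{k+4}$, then $M\times B_R$ is the unique minimizer of $H_t$ for every $t>0$. Consequently it is the unique minimizer of $\mathcal P_s$ for every $s\in(0,1)$.*

The following necessary condition shows that the order $\sqrt k$ is optimal for every fixed $M$ and $s$.

**Proposition 3.** *If $k\ge2$ and $R^2\lambda_1<k-2+s$, then $M\times B_R$ does not minimize $\mathcal P_s$.*

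The unit sphere $S^m$ has $\lambda_1=m$ and $g(S^m)^2\ge m-1$ [BL]. Letting $m\to\infty$ and $s\to1$ shows that $k+4$ in Theorem 2 cannot be replaced by any number below $k-1$.

**Corollary 4 (periodic sets).** *Among sets in $\mathbb R^n$, $n\ge2$, that are $L$-periodic in one direction, the straight cylinder of radius $R$ is the unique minimizer for every $s\in(0,1)$ if*
$$R\ge L\sqrt{\frac{n+3}{8\pi}} .$$
*For $n\ge3$ it is not a minimizer if $R<L\sqrt{n-3+s}/(2\pi)$. If $M$ is any flat torus of diameter $D$, then $R\ge D\sqrt{(k+4)/2}$ suffices for every $s$.*

In the plane this replaces $14L$ by $0.45L$. As $n\to\infty$, the ratio of the sufficient radius to the necessary one tends to $\sqrt{\pi/2}\approx1.25$.

Finally, stability holds in the whole open range of Theorem 1 and in the range of Theorem 2. For $|E|=|M\times B_R|$, let $E_x\subset\mathbb R^k$ be the slice over $x$, and put
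$$a(x)=\frac{|E_x|}{|B_R|},\qquad \alpha(E)=\inf_{z_0}\frac{|E\triangle(M\times B_R(z_0))|}{|E|}.$$

**Theorem 5.** *There is $c=c(k,s)>0$ such that*
$$\frac{\mathcal P_s(E)}{\mathcal P_s(M\times B_R)}-1\ \ge\ c\,\varepsilon\left(\alpha(E)^2+\int_M\frac{(a-1)^2}{a+1}\,d\mu\right)$$
*in each of the following cases:*

*(i) $R\sqrt{\lambda_1}>T^*$ and $\varepsilon=1-\big(T^*/(R\sqrt{\lambda_1})\big)^s$;*

*(ii) $R\,g(M)\ge\sqrt{k+4}$ and $\varepsilon=1$.*

The optimality in Theorem 1 is over the class of closed manifolds. We do not determine the exact critical radius of an individual $M$.

### Methods and credit

Spectral splitting, rearrangement of slices, and the use of the Frank–Lieb theorem come from [S1]. For Theorem 1, the new steps are a reduction to two slice volumes and an inequality for annuli which shows that one of the two volumes may be taken to be zero.

Theorem 2 uses a heat comparison in the tradition of [Be, Bo], together with the notion of $\rho$-concavity of Mossel–Neeman and Ledoux [MN, Le]. Its new ingredient is an explicit $\rho$-concave majorant for the heat interaction of two balls (Proposition 10).

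## 2. Preliminaries

By scaling we take $R=1$. We normalize Lebesgue measure on $\mathbb R^k$ so that $|B_1|=1$, and give $N$ its product with $\mu$. A competitor $E$ then has $|E|=1$, and $a(x)=|E_x|$ has mean one.

Let $B(a)$ be the centered ball of volume $a$, which has radius $a^{1/k}$. Let $G_t$ be the heat kernel of $\mathbb R^k$ with respect to the normalized measure. Put
$$W_t(a,b)=\langle\chi_{B(a)},e^{t\Delta}\chi_{B(b)}\rangle,\qquad \gamma=1-s/k .$$

The Riesz rearrangement inequality gives
$$\langle\chi_F,e^{t\Delta}\chi_{F'}\rangle\le W_t(|F|,|F'|).\tag{2.1}$$
For sets of positive finite measure, equality holds only for concentric balls, up to null sets [LL, Theorems 3.7 and 3.9].

By Plancherel's theorem,
$$\langle\chi_{B_{r_1}},\phi(\sqrt{-\Delta})\chi_{B_{r_2}}\rangle=k(r_1r_2)^\nu\int_0^\infty\phi(\xi)J_\nu(r_1\xi)J_\nu(r_2\xi)\frac{d\xi}\xi .\tag{2.2}$$
We use two classical integrals [W, §13.41 and §13.31], where $I_\nu$ is the modified Bessel function:
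$$\int_0^\infty J_p(\xi)^2\xi^{s-1}d\xi=\frac q2\,\frac{\Gamma(p+\sigma)}{\Gamma(p+1-\sigma)}\qquad(p\ge0),\tag{2.3}$$
$$\int_0^\infty e^{-t\xi^2}J_\nu(r_1\xi)J_\nu(r_2\xi)\,\xi\,d\xi=\frac1{2t}e^{-(r_1^2+r_2^2)/(4t)}I_\nu\Big(\frac{r_1r_2}{2t}\Big).\tag{2.4}$$

## 3. Proof of Theorem 1

### 3.1. Reduction to slice volumes

For $\lambda\ge0$ and $f\in L^2(\mathbb R^k)$ define
$$Q_\lambda(f)=\int\big(\|f\|^2-e^{-\lambda t}\langle f,e^{t\Delta}f\rangle\big)d\pi_s,\qquad 
K_\lambda(f)=\int(1-e^{-\lambda t})\langle f,e^{t\Delta}f\rangle\,d\pi_s .$$
We identify sets with their indicators. Then $Q_\lambda=Q_0+K_\lambda$ is the quadratic form of $(\lambda-\Delta)^\sigma$. By (2.2),
$$Q_\lambda(B_r)=\beta r^{k-s}\Lambda(r\sqrt\lambda),\qquad Q_0(B(a))=\beta a^\gamma,\qquad \mathcal P_s(M\times B_1)=\beta .\tag{3.1}$$
For $\lambda>0$, the form $K_\lambda$ is bounded and positive. Its kernel
$$\kappa_\lambda=\int(1-e^{-\lambda t})G_t\,d\pi_s$$
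is positive, integrable and radially decreasing.

Expand $\chi_E=\sum_{j\ge0}\varphi_j(x)f_j(z)$ in orthonormal eigenfunctions of $M$, with $\varphi_0=1$. Thus $f_0=\int\chi_{E_x}d\mu$. With $\lambda=\lambda_1$,
$$\mathcal P_s(E)=\int Q_0(E_x)\,d\mu+\sum_{j\ge1}K_{\lambda_j}(f_j)\ \ge\ \int Q_\lambda(E_x)\,d\mu-K_\lambda(f_0).\tag{3.2}$$
Apply (2.1) to each slice in the first term and to each pair of slices in the second. This gives
$$\mathcal P_s(E)-\beta\ge V_\lambda(a)-\mathcal L(a),\tag{3.3}$$
where, regarding $a$ as a random variable,
$$V_\lambda(a)=\mathbb E K_\lambda(B(a))-K_\lambda(\mathbb E\chi_{B(a)}),\qquad \mathcal L(a)=\beta(1-\mathbb Ea^\gamma).$$

### 3.2. The sharp comparison

Let $e(a,c,b)>0$ be minus the second divided difference of $v\mapsto v^\gamma$ at the nodes $a,c,b$.

**Lemma 6.** *For $\lambda>0$ and $0\le a<1<b$,*
$$\frac{K_\lambda(B(b)\setminus B(a))}{K_\lambda(B(b))}\ \ge\ \frac1b\int_0^b\Big(1-\frac av\Big)_+dv\ \ge\ \frac{(b-a)^2e(a,1,b)}{b^2e(0,1,b)} .$$

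*Proof.* The function $\phi(t)=(1-e^{-\lambda t})t^{-1-\sigma}$ is decreasing. For $z\ne0$,
$$\Delta\int\phi\,G_t(z)\,dt=\int\phi\,\partial_tG_t(z)\,dt=-\int\phi'G_t(z)\,dt\ge0 .$$
So $\kappa_\lambda$ is subharmonic away from the origin.

Let $z_v=v^{1/k}e_1\in\partial B(v)$ and $\Pi(v)=\int_{B(v)}\kappa_\lambda(z_v-w)\,dw$. The balls $B(v)-z_v$ increase with $v$, so $\Pi$ is increasing. By subharmonicity, the mean of $\kappa_\lambda(z_v-\cdot)$ over $B(a)$ is at most its mean over $B(v)$ when $a<v$. Therefore
$$K_\lambda(B(b)\setminus B(a))=2\int_a^b\!\int_{B(v)\setminus B(a)}\kappa_\lambda(z_v-w)\,dw\,dv\ \ge\ 2\int_0^b\Big(1-\frac av\Big)_+\Pi(v)\,dv,$$
while
$$K_\lambda(B(b))=2\int_0^b\Pi(v)\,dv .\tag{3.4}$$
Chebyshev's integral inequality for two nondecreasing functions gives the first claim.

For the second claim, the formula $v^\gamma=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{v}{v+y}y^{\gamma-1}dy$ yields
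$$e(a,c,b)=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{y^\gamma\,dy}{(y+a)(y+c)(y+b)} .$$
So $e(a,c,b)/e(0,c,b)$ is the mean of the nondecreasing function $y/(y+a)$ with respect to the weight $y^{\gamma-1}/((y+c)(y+b))$. Changing $c$ from $1$ to $b$ multiplies this weight by the increasing function $(y+1)/(y+b)$, and so does not decrease the mean. Together with Taylor's formula at $b$, this gives
$$\frac{(b-a)^2e(a,1,b)}{b^2e(0,1,b)}\le\frac{(b-a)^2e(a,b,b)}{b^2e(0,b,b)}=\frac{\int_0^b(1-a/v)_+\,v^{\gamma-1}dv}{\int_0^bv^{\gamma-1}dv}.$$
Since $v^{\gamma-1}$ is decreasing, Chebyshev's inequality finishes the proof. ∎

**Proposition 7.** *If $\sqrt\lambda\ge T^*$, then $V_\lambda(a)\ge\mathcal L(a)$ for every random variable $a\ge0$ of mean one.*

*Proof.* Since $K_\lambda$ is a positive quadratic form, $V_\lambda-\mathcal L$ is a concave function of the law $P$ of $a$. The law $P$ is a mixture of $\delta_1$ and of mean-one laws supported on two points $a<1<b$. The mixing measure on these pairs is proportional to $(b-a)\,dP(a)\,dP(b)$. By Jensen's inequality it suffices to treat a law $(1-p)\delta_a+p\delta_b$ of mean one.

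For this law,
$$V_\lambda-\mathcal L=p(1-p)\Big[K_\lambda(B(b)\setminus B(a))-\beta(b-a)^2e(a,1,b)\Big].$$
By Lemma 6, the bracket is nonnegative for all $a\in[0,1)$ if it is nonnegative for $a=0$. In that case write $b=r^k$, so that $p=r^{-k}$. By (3.1),
$$V_\lambda-\mathcal L=pQ_0(B_r)+p(1-p)K_\lambda(B_r)-\beta
=\frac{\beta(1-p)}{r^{s}}\left[\Lambda(r\sqrt\lambda)-\frac{r^{k+s}-1}{r^k-1}\right].\tag{3.5}$$
This is nonnegative by (1.1). ∎

*Proof of Theorem 1(a).* The inequality follows from (3.3) and Proposition 7.

If $\mathcal P_s(E)=\beta$, equality holds in (3.2). Hence $f_j=0$ whenever $\lambda_j>\lambda_1$. For almost every $z$, the function $\chi_E(\cdot,z)$ then agrees almost everywhere with a continuous function. It is constant because $M$ is connected. So $E=M\times F$ with $Q_0(F)=Q_0(B_1)$, and $F$ is a ball by the equality case of (2.1). ∎

### 3.3. Proof of Theorem 1(b)

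By (1.1) and (3.5), there is $r>1$ such that, with $p=r^{-k}$,
$$pQ_0(B_r)+p(1-p)K_{T^2}(B_r)<\beta .\tag{3.6}$$
We construct a dumbbell whose two ends have masses close to $1-p$ and $p$.

Let $\epsilon>0$ be small. On $S=\mathbb R/2\mathbb Z$ take the probability density $w=\epsilon+w_0+w_1$. Here $w_i\ge0$ is smooth and supported within distance $\epsilon$ of the point $i$, with $\int w_0=1-p-\epsilon$ and $\int w_1=p-\epsilon$.

For points $x,x'\in S$ at distance $d$, Cauchy–Schwarz on the two arcs between them gives
$$(f(x)-f(x'))^2\le\tfrac12d(2-d)\int_Sf'^2 .$$
Hence $\operatorname{Var}_wf\le(\frac12p(1-p)+O(\epsilon))\int f'^2$. Since $w\ge\epsilon$, the number $\lambda_\epsilon=\inf_f\int f'^2w/\operatorname{Var}_wf$ satisfies
$$2\epsilon/\lambda_\epsilon\le p(1-p)+O(\epsilon).$$

Give $M=S\times\mathbb T^{m-1}$ the metric
$$\lambda_\epsilon T^{-2}\big(dx^2+\delta^2w(x)^{2/(m-1)}dy^2\big).$$
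Then $d\mu=w\,dx\,dy$. For fixed $\epsilon$, the nonconstant Fourier modes in $y$ have Rayleigh quotients tending uniformly to infinity as $\delta\to0$. So $\lambda_1(M)=T^2$ for small $\delta$.

Let $\Omega=\{\frac12<x<\frac32\}$, which has measure $p$. For $0<h\le1-2\epsilon$, let $f_h$ be obtained from $\chi_\Omega$ by linear interpolation on the two intervals of length $h$ centered at its jumps. Then
$$\|f_h-\chi_\Omega\|^2\le\epsilon h,\qquad \|\nabla f_h\|^2=\frac{2\epsilon T^2}{\lambda_\epsilon h}\le\frac{T^2p(1-p)+O(\epsilon)}h .$$
Put $\theta_t=\langle\chi_\Omega,(1-e^{t\Delta_M})\chi_\Omega\rangle$. Take $h=1-2\epsilon$ and apply Jensen's inequality to the spectral measure of $f_h-\int f_h\,d\mu$. This gives
$$\limsup_{\epsilon\to0}\theta_t\le p(1-p)(1-e^{-T^2t}).$$
Also $\theta_t\le2\|f_h-\chi_\Omega\|^2+2t\|\nabla f_h\|^2$. Taking $h=\sqrt t$ for $t\le\frac14$ shows that $\theta_t\le C\min(1,\sqrt t)$ uniformly in $\epsilon$.

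The set $\Omega\times B_r$ has volume one, and
$$\mathcal P_s(\Omega\times B_r)=pQ_0(B_r)+\int\theta_t\,W_t(r^k,r^k)\,d\pi_s(t).$$
By the reverse Fatou lemma and (3.6), this is less than $\beta$ for small $\epsilon$. ∎

### 3.4. Proof of Theorem 1(c)

We have
$$x^s<\beta\Lambda(x)\le x^s+\beta,\qquad \frac{r^{k+s}-1}{r^k-1}\le\Big(1+\frac sk\Big)r^s .$$
So the function of $r$ in (1.1) extends continuously to $[1,\infty]$, equals $\beta^{1/s}$ at $\infty$, and is everywhere smaller than $((1+s/k)\beta)^{1/s}$. This proves the two general bounds.

Now let $k\ge2$ and $\tau=\beta^{1/s}$. Put $U(t)=1-W_t(1,1)$ and
$$Y(x)=\beta\Lambda(x)-x^s=\int e^{-x^2t}U(t)\,d\pi_s(t).$$
To prove $T^*\le\tau$ we must show that
$$Y(r\tau)\ge\tau^s\,\frac{r^s-1}{r^k-1}\qquad(r>1).$$

Since $|B_1\setminus(B_1+\zeta)|=|B_1\cap\{|z_1|\le|\zeta|/2\}|$, we have
$$U(t)=\mathbb P\big(|z_1|\le\sqrt{t/2}\,|\mathcal N|\big),\tag{3.7}$$
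where $z$ is uniform in $B_1$ and $\mathcal N$ is an independent standard Gaussian vector in $\mathbb R^k$. The density of $|z_1|$ is nonincreasing, so $U(t)/\sqrt t$ is nonincreasing. Substituting $t=u/x^2$ shows that $x^{1-s}Y(x)$ is nondecreasing. Moreover,
$$r^{1-s}\,\frac{r^s-1}{r^k-1}\le\frac{s\,r\log r}{r^k-1}\le\frac sk\,r^{1-k/2}\le\frac sk .$$
It therefore suffices to prove
$$Y(\tau)\ge\frac sk\,\tau^s .\tag{3.8}$$

*The case $k\ge3$.* The function $(\tau^2+\xi^2)^\sigma$ is convex in $\xi^s$, and $\int\xi^sd\mathfrak m=\tau^s$. Jensen's inequality gives
$$Y(\tau)\ge(2^\sigma-1)\tau^s\ge\tfrac{\log2}2\,s\,\tau^s>\tfrac s3\,\tau^s .$$

*The case $k=2$.* The density of $|z_1|$ at $y$ is at least $\frac4\pi(1-y^2)$ for all $y\ge0$. So (3.7) gives $U(t)\ge\frac2{\sqrt\pi}(t^{1/2}-\frac12t^{3/2})$, and therefore
$$Y(\tau)\ge\frac s2\,\tau^s\cdot\frac{2q}\tau\Big(1-\frac{1-s}{4\tau^2}\Big).\tag{3.9}$$
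Here $\tau^s=q\,\Gamma(1+\sigma)/\Gamma(2-\sigma)$. Since $\tau=\|\xi\|_{L^s(\mathfrak m)}$ increases with $s$, it is at least its limit at $s=0$. That limit is $\tau_0=2e^{1/2-\gamma_E}$, where $\gamma_E$ is Euler's constant.

We claim that also $\tau/q\le\tau_0$. The Taylor series of $\log\Gamma$ gives
$$\log q=\sum_{j\ge1}\frac{\eta_j}j\,s^j,\qquad \eta_j=\sum_{i\ge1}\frac{(-1)^{i-1}}{i^j}.$$
The coefficients $\eta_j/j$ decrease, because $\frac j{j+1}\le1-2^{-j}\le\eta_j\le1$. Hence
$$\frac{1-s}s\log q\le\log2-\Big(\log2-\frac{\pi^2}{24}\Big)s\le\log2-\frac s4 .$$
The function $\sigma\mapsto\log\big(\Gamma(1+\sigma)/\Gamma(2-\sigma)\big)$ vanishes at $0$ and has derivative $1-2\gamma_E$ there. Its second derivative is at most $(\log\Gamma)''(1)-(\log\Gamma)''(2)=1$. Hence
$$\frac1s\log\frac{\Gamma(1+\sigma)}{\Gamma(2-\sigma)}\le\frac12-\gamma_E+\frac s8 .$$
Adding the two estimates proves the claim.

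Put $u=2/\tau_0=e^{\gamma_E-1/2}\in(1.08,\,1.09)$. Then
$$\frac{2q}\tau\Big(1-\frac{1-s}{4\tau^2}\Big)\ge u-\frac{u^3}{16}>1.08-\frac{1.08^3}{16}=1.001268>1 .$$
So (3.9) implies (3.8). ∎

## 4. Proof of Theorem 2

In this section $g=\sqrt{k+4}$, and the hypothesis is $g(M)\ge g$. Under $\mathbb P_\rho$ and $\mathbb E_\rho$, the variables $X,Y$ are jointly Gaussian and standard, with correlation $\rho$.

### 4.1. Two Gaussian lemmas

Both lemmas are of a known type. We include proofs of the versions needed here.

**Lemma 8.** *For measurable $\Omega,\Omega'\subset M$, $t>0$ and $\rho=e^{-g^2t}$,*
$$\langle\chi_{\Omega'},e^{t\Delta_M}\chi_\Omega\rangle\le\mathbb P_\rho\big(\Phi(X)<\mu(\Omega),\ \Phi(Y)<\mu(\Omega')\big).$$

*Proof.* We may assume that both sets have measure in $(0,1)$. Let
$$u_t=e^{t\Delta_M}\chi_\Omega,\qquad v_t(y)=\Phi\left(\frac{\Phi^{-1}(\mu(\Omega))-e^{-g^2t}y}{\sqrt{1-e^{-2g^2t}}}\right).$$
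Then $\partial_tv=g^2(v''-yv')$. Define
$$\mathcal C(t,c)=\int(u_t-c)_+\,d\mu,\qquad \mathcal C^*(t,c)=\int(v_t-c)_+\,d\Phi .$$
These functions extend continuously to $[0,\infty)\times[0,1]$ and agree on its boundary. In the interior, let $y$ be the solution of $v_t(y)=c$. Direct differentiation gives
$$-\mathcal C^*_c=\Phi(y),\qquad \mathcal C^*_{cc}=\frac{\Phi'(y)}{|v_t'(y)|},\qquad 
\mathcal C^*_t=-g^2\Phi'(y)|v_t'(y)|=-\frac{g^2\,\mathcal I(-\mathcal C^*_c)^2}{\mathcal C^*_{cc}} .$$

Suppose that $\mathcal C>\mathcal C^*$ somewhere. For small $\epsilon>0$, the function $\mathcal C-\mathcal C^*-\epsilon t$ then has a maximum at an interior point $(t,c)$. The convex function $\mathcal C(t,\cdot)$ is touched from above at $c$ by a smooth function, so it is differentiable there. Thus
$$\mu(u_t=c)=0,\qquad p:=\mu(u_t>c)=-\mathcal C^*_c .$$
Let $\zeta_\delta(u)=\delta^{-2}(\delta-|u-c|)_+$. Comparing second differences in $c$ gives
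$$\limsup_{\delta\to0}\int\zeta_\delta(u_t)\,d\mu\le\mathcal C^*_{cc}.$$
The coarea formula, Sard's theorem and $g(M)\ge g$ give
$$\liminf_{\delta\to0}\int\zeta_\delta(u_t)|\nabla u_t|\,d\mu\ge g\,\mathcal I(p).$$
By integration by parts and Cauchy–Schwarz,
$$\mathcal C_t=\int_{\{u_t>c\}}\Delta u_t\,d\mu=-\lim_{\delta\to0}\int\zeta_\delta(u_t)|\nabla u_t|^2d\mu\le-\frac{g^2\mathcal I(p)^2}{\mathcal C^*_{cc}}=\mathcal C^*_t .$$
This contradicts $\mathcal C_t=\mathcal C_t^*+\epsilon$.

Hence $\mathcal C\le\mathcal C^*$, and so $\int_{\Omega'}u_t\,d\mu\le\mathcal C^*(t,c)+c\,\mu(\Omega')$ for all $c\in[0,1]$. The choice $c=v_t(\Phi^{-1}(\mu(\Omega')))$ gives the lemma. ∎

Call $\Psi\in C^{1,1}_{\rm loc}((0,\infty)^2)$ *$\rho$-concave* if the matrix
$$\begin{pmatrix}\Psi_{11}&\rho\Psi_{12}\\ \rho\Psi_{12}&\Psi_{22}\end{pmatrix}$$
is negative semidefinite almost everywhere.

**Lemma 9** ([MN, Le]). *Let $0\le\rho<1$, let $\Psi$ be $\rho$-concave, and let $f$ be a measurable function on $\mathbb R$ with values in a compact subset of $(0,\infty)$. Then*
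$$\mathbb E_\rho\Psi(f(X),f(Y))\le\Psi(\mathbb Ef(X),\mathbb Ef(Y)).$$

*Proof.* Mollification preserves the matrix inequality, so we may assume that $\Psi$ is smooth. Let $X_\tau,Y_\tau$ be Brownian motions with correlation $\rho$. Consider the martingales $A_\tau=\mathbb E[f(X_1)\mid\mathcal F_\tau]$ and $A'_\tau=\mathbb E[f(Y_1)\mid\mathcal F_\tau]$. They satisfy $dA=u\,dX$ and $dA'=v\,dY$ for suitable processes $u,v$. By Itô's formula, the bounded process $\Psi(A,A')$ has drift $\frac12(\Psi_{11}u^2+2\rho\Psi_{12}uv+\Psi_{22}v^2)\le0$. ∎

### 4.2. The majorant

**Proposition 10.** *For every $t>0$ there are $\rho_t\in(e^{-(k+4)t},1)$ and a $\rho_t$-concave function $\Psi$ such that $\Psi\ge W_t$ on $(0,\infty)^2$ and $\Psi(1,1)=W_t(1,1)$.*

*Proof.* **Step 1: Bessel identities.** For $x>0$ and $y\in\mathbb R$ put
$$Z(x,y)=\nu e^{-x\cosh y}I_\nu(x),\qquad F(x,y)=\int_0^xZ(x',y)\frac{dx'}{x'} .$$
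Compute $\partial_tW_t$ from (2.2) and (2.4), and integrate from $t$ to $\infty$. The result is
$$W_t(r_1^k,r_2^k)=(r_1r_2)^\nu\,F\Big(\frac{r_1r_2}{2t},\ \log\frac{r_1}{r_2}\Big).\tag{4.1}$$

Write $\mathcal D=x\partial_x$, $C=x\cosh y$, $S=x\sinh y$ and $\ell=xI_\nu'(x)/I_\nu(x)$. Bessel's equation becomes
$$\mathcal D\ell+\ell^2=x^2+\nu^2,\qquad \ell(0)=\nu .$$
We have
$$\mathcal DF=Z,\qquad \mathcal DZ=(\ell-C)Z,\qquad Z_y=-SZ,\qquad F_{yy}-\nu^2F=-(C+\ell)Z .\tag{4.2}$$
For the last identity, both sides vanish as $x\to0$, and $\mathcal D$ applied to either side gives $(S^2-C-\nu^2)Z$.

We also need Amos's bounds [A]:
$$\sqrt{x^2+(\nu+1)^2}-1\ \le\ \ell\ \le\ \sqrt{x^2+(\nu+\tfrac12)^2}-\tfrac12\ \le\ \sqrt{x^2+\nu^2}.\tag{4.3}$$
To verify them, let $w=\sqrt{x^2+(\nu+b)^2}$ and $\ell_b=w-b$. The residual $\mathcal D\ell_b+\ell_b^2-x^2-\nu^2$ equals $-(w-\nu-1)^2/w\le0$ for $b=1$. It equals $(\nu+\frac12)(w-\nu-\frac12)/w\ge0$ for $b=\frac12$. Since $\ell_b(0)=\nu$ and $\ell+\ell_b>0$, ODE comparison gives the first two inequalities. The third is the triangle inequality.

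We now split at the time
$$t_0=\frac{2(k+2)}{(k+4)^2}\le\frac6{25}.$$

**Step 2: $t\le t_0$.** Define
$$\psi(u)=\begin{cases}u,&u\ge0,\\-\frac12\log(1-2u),&u\le0,\end{cases}\qquad \omega=\psi'=\frac1{\max(1,\,1-2u)} .$$
The function $\psi$ is convex and $C^{1,1}$, and
$$\psi(u)\ge u,\qquad 0<\omega\le\min(1,e^{2\psi}),\qquad \psi''\le2e^{2\psi}.\tag{4.4}$$
For $a_i=e^{ku_i}$, write $\psi_i,\omega_i,\psi''_i$ for the values of these functions at $u_i$. Set
$$\Psi(a_1,a_2)=\sqrt{a_1a_2}\;F(x,y),\qquad x=\frac{e^{\psi_1+\psi_2}}{2t},\qquad y=u_1-u_2 .$$
In view of (4.1), this is the interaction of the two balls, with the time shortened when a radius is smaller than one. Since $F$ increases in $x$, we have $\Psi\ge W_t$, with equality at $(1,1)$.

To compute the Hessian, let
$$v_1=\binom1{\omega_1},\qquad v_2=\binom1{-\omega_2},\qquad 
A_{ij}=v_i^{\mathsf T}\begin{pmatrix}C+\ell&S\\S&C-\ell\end{pmatrix}v_j .$$
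On functions of $(x,y)$ we have $\partial_{u_1}=\omega_1\mathcal D+\partial_y$ and $\partial_{u_2}=\omega_2\mathcal D-\partial_y$. Using (4.2), we find
$$\begin{aligned}
k^2a_i^2\,\Psi_{ii}&=\sqrt{a_1a_2}\,(\partial_{u_i}^2-\nu^2)F=-\sqrt{a_1a_2}\,Z\,(A_{ii}-\psi_i''),\\
k^2a_1a_2\,\Psi_{12}&=\sqrt{a_1a_2}\,(\partial_{u_1}+\nu)(\partial_{u_2}+\nu)F=\sqrt{a_1a_2}\,Z\,\big(A_{12}+\nu(\omega_1+\omega_2)\big).
\end{aligned}\tag{4.5}$$

*The diagonal entries.* With $p=\frac{1+\omega_1}2e^{y/2}+\frac{1-\omega_1}2e^{-y/2}$, we have
$$A_{11}=2xp^2+(\ell-x)(1-\omega_1^2).$$
The arithmetic–geometric mean inequality gives both $p^2\ge1-\omega_1^2$ and $p^2\ge e^{\omega_1y}$. By (4.3) and Cauchy–Schwarz, $\ell\ge\epsilon x$, where $\epsilon=\sqrt{1-(\nu+1)^{-2}}$. So $A_{11}\ge(1+\epsilon)xp^2\ge2\sqrt\epsilon\,xp^2$. Moreover,
$$\epsilon^{-1/2}=\Big(1+\frac4{k(k+4)}\Big)^{1/4}\le c:=1+\frac1{k(k+4)} .$$
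The same argument applies to $A_{22}$, with $-y$ in place of $y$. Therefore
$$A_{11}\ge\frac{e^{\psi_1+\psi_2+\omega_1y}}{ct},\qquad A_{22}\ge\frac{e^{\psi_1+\psi_2-\omega_2y}}{ct}.\tag{4.6}$$
Convexity of $\psi$ gives $\psi_2+\omega_1y\ge\psi_1$ and $\psi_1-\omega_2y\ge\psi_2$. Hence $A_{ii}\ge e^{2\psi_i}/(ct)$, and by (4.4),
$$A_{ii}-\psi_i''\ge(1-2ct)A_{ii}>0 .\tag{4.7}$$
Here we used $2ct\le\frac{12}5\cdot\frac6{25}<0.6$.

*The off-diagonal entry.* The function $\omega$ is nondecreasing and $1/\omega$ is $2$-Lipschitz. So
$$(\omega_1-\omega_2)\,y\ge\frac{(\omega_1-\omega_2)^2}{2\omega_1\omega_2}.$$
Multiplying the two bounds in (4.6) and using (4.4), we get
$$c^2t^2A_{11}A_{22}\ge\omega_1\omega_2\Big(1+\frac{(\omega_1-\omega_2)^2}{2\omega_1\omega_2}\Big)=\frac{\omega_1^2+\omega_2^2}2\ge\frac{(\omega_1+\omega_2)^2}4 .$$
Thus
$$d:=\frac{\nu(\omega_1+\omega_2)}{\sqrt{A_{11}A_{22}}}\le kct .$$
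Taking determinants in the definition of $A_{ij}$ and using (4.3),
$$A_{12}^2-A_{11}A_{22}=(\ell^2-x^2)(\omega_1+\omega_2)^2\le\nu^2(\omega_1+\omega_2)^2 .$$
Since $d+\sqrt{1+d^2}\le e^d$, it follows that
$$|A_{12}+\nu(\omega_1+\omega_2)|\le\big(d+\sqrt{1+d^2}\big)\sqrt{A_{11}A_{22}}\le e^{kct}\sqrt{A_{11}A_{22}} .\tag{4.8}$$

By (4.5), (4.7) and (4.8), $\Psi$ is $\rho_t$-concave for
$$\rho_t=(1-2ct)\,e^{-kct}.$$
We have $c\le1.2$ and $kc\le k+0.2$. By convexity, $-\log(1-z)\le1.55z$ on $[0,0.6]$. Therefore
$$-\log\rho_t\le(k+0.2+3.72)\,t<(k+4)\,t .$$

**Step 3: $t>t_0$.** Poisson's integral gives
$$Z(x,0)=c_\nu\,x^\nu\int_0^2e^{-xw}\big(w(2-w)\big)^{\nu-1/2}dw .$$
Since $\nu\ge\frac12$, the integrand is log-concave in $(\log x,\log w)$. By Prékopa's theorem, marginals of log-concave functions are log-concave. So $Z(x,0)$, and then $F(x,0)$, are log-concave functions of $\log x$.

By (4.1), $\log W_t(a,a)$ is therefore concave in $\log a$. Its slope at $a=1$ is $1+\eta$, where $\eta>0$ is the value of $Z/(\nu F)$ at $(\frac1{2t},0)$. Cauchy–Schwarz gives
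$$W_t(a,b)\le\sqrt{W_t(a,a)W_t(b,b)}\le W_t(1,1)\,(ab)^{(1+\eta)/2}=:\Psi(a,b).\tag{4.9}$$
If $\eta<1$, this power function is $\rho_t$-concave for $\rho_t=\frac{1-\eta}{1+\eta}$. It remains to show that $\eta<\tanh((k+4)t/2)$.

Let $h=(1+\frac{2x}{\nu+1})^{1/2}$ and $\bar\nu=\nu+\frac12$. At $y=0$, (4.2) gives
$$\mathcal D(\nu F-hZ)=hZ\Big[\frac\nu h+\frac1{2h^2}-\Big(\ell-x+\frac12\Big)\Big].$$
The bracket is nonnegative. Indeed, the weighted arithmetic–geometric mean inequality, Bernoulli's inequality and (4.3) give
$$\frac\nu h+\frac1{2h^2}\ \ge\ \bar\nu\,h^{-(\nu+1)/\bar\nu}\ \ge\ \frac{\bar\nu^2}{\bar\nu+x}\ \ge\ \sqrt{x^2+\bar\nu^2}-x\ \ge\ \ell-x+\frac12 .$$
Since $\nu F-hZ$ vanishes as $x\to0$, we get $\nu F\ge hZ$. For $t>t_0$ this yields
$$\eta^{-2}-1\ge\frac2{(k+2)t}\ge\frac4{(k+4)^2t^2}>\frac1{\sinh^2((k+4)t/2)},$$
which is the required bound. ∎

### 4.3. Conclusion

Fix $t>0$, and let $h_t>0$ be the heat kernel of $M$ with respect to $\mu$. Choose a nonincreasing function $f$ on $\mathbb R$ such that $f(X)$ has the law of $a$. Put
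$$\mathcal S_t(\rho)=\mathbb E_\rho W_t(f(X),f(Y)),\qquad \Omega_z=\{x\in M:a(x)>|z|^k\}.$$
The set $\{f>|z|^k\}$ is a left half-line of Gaussian measure $\mu(\Omega_z)$. By (2.1) and Lemma 8,
$$\begin{aligned}
\langle\chi_E,e^{t\Delta_N}\chi_E\rangle&\le\iint h_t(x,x')\,W_t(a(x),a(x'))\,d\mu(x)\,d\mu(x')\\
&=\iint G_t(z-w)\,\langle\chi_{\Omega_z},e^{t\Delta_M}\chi_{\Omega_w}\rangle\,dz\,dw\ \le\ \mathcal S_t(e^{-g^2t}).
\end{aligned}\tag{4.10}$$

Apply Lemma 9 and Proposition 10 to the truncations $\min(\max(f,1/j),j)$, whose means tend to one. Fatou's lemma gives
$$\mathcal S_t(\rho_t)\le W_t(1,1).\tag{4.11}$$

The $L^2(\mathbb R^k)$-valued function $x\mapsto e^{t\Delta/2}\chi_{B(f(x))}$ is square integrable for Gaussian measure. If $c_j$ are its coefficients in the orthonormal Hermite basis, then
$$\mathcal S_t(\rho)=\sum_{j\ge0}\rho^j\|c_j\|^2 .$$
So $\mathcal S_t$ is convex and nondecreasing on $[0,1]$. It is strictly increasing unless $f$ is constant. Since $e^{-g^2t}<\rho_t$, (4.10) and (4.11) give $H_t(E)\ge H_t(M\times B_1)$.

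If equality holds, then $a=1$ almost everywhere. Moreover, equality holds in (2.1) for almost every pair of slices. So almost all slices are the same unit ball.

The statement about $\mathcal P_s$ follows by integrating in $t$. ∎

## 5. The necessary condition and periodic sets

*Proof of Proposition 3.* Let $E=\{(x,z):|z|<r(x)\}$ with $r$ smooth and positive, and put $u_\xi(x)=r(x)^\nu J_\nu(r(x)\xi)$. As in (2.2),
$$\mathcal P_s(E)=k\int_0^\infty\langle u_\xi,(\xi^2-\Delta_M)^\sigma u_\xi\rangle\frac{d\xi}\xi .$$
We have $(\xi^2+\lambda)^\sigma\le\xi^s+\sigma\lambda\xi^{s-2}$ and $\nabla u_\xi=\xi r^\nu J_{\nu-1}(r\xi)\nabla r$. Applying (2.3) with $p=\nu$ and $p=\nu-1$ gives
$$\mathcal P_s(E)\le\beta\int_Mr^{k-s}\Big(1+\frac{s(k-s)}{2(k-2+s)}|\nabla r|^2\Big)d\mu .$$
Take $r^k=1+k\epsilon\varphi_1$, so that $|E|=1$. The right side equals
$$\beta\Big[1-\frac{s(k-s)}2\Big(1-\frac{\lambda_1}{k-2+s}\Big)\epsilon^2+O(\epsilon^3)\Big],$$
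which is less than $\beta$ for small $\epsilon>0$. ∎

*Proof of Corollary 4.* A circle of length $L$ has $g(M)=\sqrt{8\pi}/L$ and $\lambda_1=(2\pi/L)^2$. Apply Theorem 2 and Proposition 3 with $k=n-1$. This also covers one-dimensional tori.

Now let $M$ be a flat torus of dimension at least two and diameter $D$. Milman's inequality for nonnegative Ricci curvature [Mi, Corollary 1.4, Case 7] states that, for $p=\mu(\Omega)\le\frac12$,
$$\frac{\operatorname{area}(\partial\Omega)}{\operatorname{vol}(M)}\ge\frac1D\inf_{w>0}\,(p+w)\log\Big(1+\frac1w\Big).$$
With $h=\log(1+1/w)$, the expression under the infimum satisfies
$$ph+\frac h{e^h-1}\ge ph+e^{-h}\ge p\Big(1+\log\frac1p\Big)\ge2p\sqrt{\log\frac1p}\ge\sqrt2\,\mathcal I(p).$$
So $g(M)\ge\sqrt2/D$, and Theorem 2 applies. ∎

## 6. Proof of Theorem 5

In this section $c$ denotes positive constants depending only on $k$ and $s$. Put
$$\lambda=\lambda_1,\qquad \mathsf D=\mathcal P_s(E)-\beta\ge0,\qquad \mathsf v=\int\frac{(a-1)^2}{a+1}\,d\mu .$$
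For $0<\theta<1$ and $a\ge0$, Taylor's formula gives
$$\frac{\theta(1-\theta)}2\,\frac{(a-1)^2}{a+1}\le1+\theta(a-1)-a^\theta\le C_\theta\frac{(a-1)^2}{a+1}.\tag{6.1}$$
So $\mathcal L(a)$ is comparable to $\mathsf v$. Since $\varepsilon\le1$, it suffices to prove
$$\mathsf D+\mathcal L(a)\ge c\,\alpha(E)^2\qquad\text{and}\qquad \mathsf D\ge c\,\varepsilon\,\mathsf v .\tag{6.2}$$

**The first inequality.** By (3.4), $K_\lambda(B(a))$ is convex in $a$. So (3.2), (2.1) and Jensen's inequality give
$$\mathsf D+\mathcal L(a)\ge K_\lambda(B_1)-K_\lambda(f_0)=\int_0^\infty\big(-\kappa_\lambda'(r)\big)\,d(r)\,dr,$$
where
$$d(r)=\iint_{|z-w|<r}\big(\chi_{B_1}(z)\chi_{B_1}(w)-f_0(z)f_0(w)\big)\,dz\,dw .$$
We have $0\le f_0\le1$ and $\int f_0=1$. Hence $d(r)\ge0$ for all $r$, by the Riesz inequality and the bathtub principle. For $\frac12\le r\le\frac32$, the theorem of Frank and Lieb [FL, Theorem 1], which builds on work of Christ, gives
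$$d(r)\ge c_k\inf_{z_0}\|f_0-\chi_{B_1(z_0)}\|_1^2=c_k\,\alpha(E)^2 .$$
Therefore
$$\mathsf D+\mathcal L(a)\ge c_k\big(\kappa_\lambda(\tfrac12)-\kappa_\lambda(\tfrac32)\big)\alpha(E)^2 .$$

The coefficient is positive and increases with $\lambda$, so we need only a lower bound on $\lambda$. In case (i), $\lambda\ge(T^*)^2$. In case (ii), Lemma 8 with $\Omega=\Omega'=\{\varphi_1>0\}$ gives $e^{-\lambda t}\langle\chi_\Omega,\varphi_1\rangle^2\le e^{-(k+4)t}$ for all $t$. Hence $\lambda\ge k+4$.

**The second inequality in case (i).** Let $\lambda_*=(T^*)^2$ and $\vartheta=(\lambda/\lambda_*)^\sigma>1$. The symbol $(\lambda+|\xi|^2)^\sigma-|\xi|^s$ of $K_\lambda$ is a convex function of $\lambda^\sigma$ that vanishes at $0$. So $K_\lambda\ge\vartheta K_{\lambda_*}$ as quadratic forms.

Since $V_\lambda(a)=\mathbb EK_\lambda(\chi_{B(a)}-\mathbb E\chi_{B(a)})$, inequality (3.3) and Proposition 7 give
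$$\mathsf D\ge\vartheta V_{\lambda_*}(a)-\mathcal L(a)\ge(\vartheta-1)\mathcal L(a)\ge\varepsilon\,\mathcal L(a).$$

**The second inequality in case (ii).** Let $1\le t\le2$, so that $t>t_0$, and let $\theta=(1+\eta)/2\in(\frac12,1)$ be the exponent in (4.9). Then
$$\mathcal S_t(0)\le W_t(1,1)(\mathbb Ea^\theta)^2\le W_t(1,1)\,\mathbb Ea^\theta .$$
By (4.10), (4.11) and the convexity of $\mathcal S_t$,
$$H_t(E)-H_t(M\times B_1)\ge\Big(1-\frac{e^{-(k+4)t}}{\rho_t}\Big)W_t(1,1)\,(1-\mathbb Ea^\theta)\ge c\,\mathsf v .$$
The last step uses (6.1) and continuity in $t\in[1,2]$. For all other $t$ the left side is nonnegative by Theorem 2. Integrating against $\pi_s$ gives $\mathsf D\ge c\,\mathsf v$, which completes the proof of (6.2). ∎
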